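# Transitive MDS codes of distance more than two

Claude

*Autonomous unpublished manuscript*

**Abstract.** An MDS code is called isotopically transitive if a group that permutes the symbols in each coordinate acts transitively on its codewords. We prove that an isotopically transitive $q$-ary MDS code of length $n$ and dimension $k$, $2\le k\le n-2$, exists if and only if an additive MDS code with the same $n$ and $k$ exists for every maximal prime power dividing $q$. Every such code of length at least $q+2$ is itself additive. We construct isotopically transitive MDS codes of every dimension $k\ge3$ and every distance that are not equivalent to group codes; their length reaches $\sqrt q$. We show that this length is the largest possible for a nonadditive code, up to a constant factor if the rate is fixed, and up to a logarithmic factor if the dimension and the distance exceed $4\lceil\log_2q\rceil^2$.

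---

We study the MDS codes whose autotopism groups are transitive on the codewords. For distance $2$, these are the graphs of the isotopically transitive latin hypercubes of Krotov and Potapov [13], who showed that such objects are numerous. For larger distances, the codes correspond to systems of orthogonal latin hypercubes. The last open problem of [13] is to construct nonlinear transitive codes of this kind; length $4$ was considered in [14]. A related question is whether such codes can have better parameters than the classical ones. The MDS conjecture predicts that a nontrivial $q$-ary MDS code has length at most $q+1$, with two exceptions of length $q+2$. For linear codes, it was proved over prime fields in [2], and a proof in characteristic $2$ is given in [5]. These results do not apply to nonlinear codes.

The case of dimension $2$ has a long history, because it includes the translation nets. Jungnickel [11] proved that a translation net of order $q$ has at most $p^a+1$ parallel classes, for every maximal prime power $p^a$ dividing $q$. Keita and Shapiro [12] recently extended this bound to all isotopically transitive codes of dimension $2$. Translation nets with nonabelian groups were studied in [7], [8], [9]. For dimension $k$, the bound of [12] gives only $n\le p^a+k-1$. In this paper we treat all dimensions. We find that nonadditive transitive codes exist, but they are short, and they give no new parameters.

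Section 1 contains definitions and standard bounds. In Section 2, we construct topolinear MDS codes of arbitrary distance that are not equivalent to group codes (Theorem 1), which solves the problem from [13]. In Section 3, we reduce the study of long codes to regular $p$-groups, and in Section 4 we show that the centre of such a group is large. In Section 5, we deduce that the codes of Section 2 have nearly the largest possible length (Theorem 2). Section 6 contains the main results: isotopically transitive MDS codes of length at least $q+2$ are additive (Theorem 3), and isotopically transitive MDS codes exist exactly when products of additive ones do (Theorem 4). In Section 7, we apply this to the systems of partitions introduced in [1], for which no symmetry is assumed (Theorem 5). Section 8 lists what remains open.

## 1. Preliminaries

### 1.1. MDS codes and their autotopisms

Let $\Sigma$ be a set of $q\ge2$ symbols, one of which is denoted by $0$. A set $C\subseteq\Sigma^n$ is an *$(n,k)_q$ MDS code* if its projection onto any $k$ coordinates is a bijection onto $\Sigma^k$. We put
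$$r=n-k,\qquad \mu=\max(k,r)+1,$$
so the distance of $C$ is $r+1$. The code is *nontrivial* if $k\ge2$ and $r\ge2$. We always assume that $\overline0\in C$. Deleting coordinates (*puncturing*) preserves $k$, and fixing the values of some coordinates (*shortening*) preserves $r$.

An *isotopism* is a tuple of $n$ permutations of $\Sigma$ acting on $\Sigma^n$ coordinatewise. The isotopisms that preserve $C$ are its *autotopisms*, and they form the group $\mathrm{Ist}(C)$. Following [13], we call $C$ *isotopically transitive* if $\mathrm{Ist}(C)$ is transitive on $C$, and *topolinear* if some subgroup of $\mathrm{Ist}(C)$ is regular on $C$. Two codes are *equivalent* if they differ by an isotopism and a permutation of coordinates.

A *group code* is a subgroup of $T_1\times\dots\times T_n$, where the $T_j$ are groups of order $q$. A code is *additive* if $q=p^b$ and the code is isotopic to a subgroup of $(Z_p^b)^n$. Group codes are topolinear. The Cartesian product of group MDS codes with the same $n$ and $k$ is a group MDS code over the product alphabet.

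Let a group $P$ of autotopisms act regularly on $C$. Denote by $A_j$ the stabilizer of $0$ in the $j$th coordinate, and put $A_I=\bigcap_{j\in I}A_j$. Identifying the $j$th alphabet with $P/A_j$, we have
$$C=\{(xA_1,\dots,xA_n)\mid x\in P\}.$$
If $|I|\le k$, then $P$ is transitive on $\prod_{j\in I}P/A_j$ and $|A_I|=q^{k-|I|}$. Conversely, in a group of order $q^k$, any $n$ subgroups of index $q$ such that every $k$ of them meet trivially define a topolinear MDS code. If $P$ is elementary abelian, this code is additive.

For a $k$-set $I$, the subgroup $A_{I\setminus\{j\}}$, $j\in I$, acts regularly on $P/A_j$ and fixes $0$ in the other coordinates of $I$. Hence *these $k$ subgroups generate $P$*.

### 1.2. Counting bounds

The first two statements below are the bounds of Hamming and Rao, see [10]. The third is a form of the Plotkin bound.

**Proposition 1.**

1. *If a code $X$ over alphabets of sizes $s_1,\dots,s_n$ has distance at least $2t+1$, then*
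$$\frac{s_1\cdots s_n}{|X|}\ \ge\ \sum_{|I|\le t}\ \prod_{j\in I}(s_j-1).$$
2. *Suppose that $h\ge 2t$ functions on a finite set $X$ are uniformly distributed on $s$-element sets, and every $2t$ of them are independent. Then $|X|\ge\binom ht(s-1)^t$.*
3. *Suppose that a finite group $G$ has subgroups $G_j$ with $|G:G_j|\le s_j\le|G|/2$, and every nonidentity element lies in at most $t$ of them. Then $\sum_j1/s_j\le2t$.*

For the third statement, note that $G_j$ has at least $|G|/(2s_j)$ nonidentity elements.

We also use the bound of Bush [4]: every nontrivial MDS code satisfies
$$\mu\le q.\tag{1}$$

## 2. Topolinear MDS codes that are not group codes

The construction combines Reed–Solomon codes with the quadratic twist used for distance $2$ in [13, Theorem 4].

Let $s$ be an odd prime power, $F=\mathrm{GF}(s)$, and $\Sigma=F\times F$. Let $\alpha_1,\dots,\alpha_n$ be distinct elements of $F$. For $f\in F[X]$, denote by $f_i$ the coefficient of $X^i$. Call a pair of polynomials $(f,g)$ *admissible* if
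$$\deg f<k,\qquad\deg g\le k,\qquad g_k=f_{k-1}^2 .$$

**Theorem 1.** *Let $3\le k<n\le s$. The words $\big([f(\alpha_j),g(\alpha_j)]\big)_{j=1}^n$, where $(f,g)$ is admissible, form a topolinear $(n,k)_{s^2}$ MDS code $C$ that is not equivalent to a group code.*

*Proof.* Arbitrary values in $k$ coordinates determine $f$, then $g_k$, and then $g$. So $C$ is an MDS code.

For an admissible pair, let $\tau_{f,g}$ act in the $j$th coordinate by
$$[x,y]\mapsto[\,x+f(\alpha_j),\ y+2f_{k-1}\alpha_jx+g(\alpha_j)\,].$$
A direct substitution gives
$$\tau_{f,g}\,\tau_{f',g'}=\tau_{f+f',\ g+g'+2f_{k-1}Xf'},$$
and the pair on the right is admissible. Hence these isotopisms form a group of order $|C|$. The orbit of $\overline0$ is $C$, so $C$ is topolinear.

Fix the values of the coordinates $3,\dots,k+1$. The codewords with these values define a bijection between the symbols of coordinates $1$ and $2$. In a group code, the graphs of all such bijections are cosets of one subgroup, so any two are equal or disjoint. This property, for all choices of coordinates, is invariant under equivalence. We show that it fails for $C$.

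Put $u=(X-\alpha_3)\cdots(X-\alpha_{k+1})$. The codewords that vanish in coordinates $3,\dots,k+1$ have $f=cu$ and $g=(c^2X+c')u$, where $c,c'\in F$. After we divide the symbols in coordinates $1$ and $2$ by $u(\alpha_1)$ and $u(\alpha_2)$, the bijection is
$$[x,y]\mapsto[x,\ y+(\alpha_2-\alpha_1)x^2].$$
Since $k\ge3$, there is a monic polynomial $h$ of degree $k-1$ vanishing at $\alpha_1$ and $\alpha_2$. The autotopism $\tau_{h,Xh}$ acts in coordinates $j=1,2$ by $[x,y]\mapsto[x,y+2\alpha_jx]$. It sends our set of codewords to a set of the same kind, with the bijection
$$[x,y]\mapsto[x,\ y+(\alpha_2-\alpha_1)(x^2+2x)].$$
The two bijections agree for $x=0$ and differ for $x\ne0$. ▲

## 3. Reduction to regular $p$-groups

Throughout this section, $C$ is a nontrivial $(n,k)_q$ MDS code and $p$ is a prime divisor of $q$. For $k=2$, Proposition 2 and the descent to fixed points in Proposition 3 are due to Keita and Shapiro [12].

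### 3.1. Fixed subcodes

Let $Q$ be a $p$-group of autotopisms that fix $\overline0$. Call a symbol of a given coordinate *inner* if it is fixed by $Q$.

**Proposition 2.** *All coordinates have the same number $q'$ of inner symbols, and $p\mid q'$. A codeword with $k$ inner symbols is fixed by $Q$, and the fixed codewords form an $(n,k)_{q'}$ MDS code $C'$.*

*Proof.* A codeword is determined by any $k$ of its symbols. So the fixed codewords correspond bijectively to the tuples of inner symbols in any $k$ coordinates. Since $n>k$, the numbers of inner symbols are equal. They are congruent to $q$ modulo $p$. ▲

**Proposition 3.** *Let $C$ be isotopically transitive, and let $p^a$ be the largest power of $p$ dividing $q$. Then there is a topolinear $(n,k)_{p^c}$ MDS code with $1\le c\le a$.*

*Proof.* Let $G=\mathrm{Ist}(C)$, let $K$ be the stabilizer of $\overline0$, and let $Q$ be a Sylow $p$-subgroup of $K$. If $g\overline0\in C'$, then $g^{-1}Qg$ is a Sylow subgroup of $K$, so $gK$ meets $N_G(Q)$. Hence $N_G(Q)/Q$ acts transitively on $C'$, and its stabilizers have order prime to $p$.

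Let $p^c$ be the largest power of $p$ dividing $q'$; then $c\ge1$. A Sylow $p$-subgroup $P$ of $N_G(Q)/Q$ has order $p^{ck}$ and is semiregular on $C'$. Since $|P|\cdot|Q|$ divides $|G|=q^k|K|$, we have $c\le a$.

As $p^{c+1}\nmid q'$, the group $P$ has an orbit $O_j$ of size at most $p^c$ on the inner symbols of each coordinate $j$. For a $k$-set $I$, the action of $P$ on $\prod_{j\in I}O_j$ is semiregular. Therefore $|O_j|=p^c$ for all $j$, and this action is regular. Any orbit of $P$ in $O_1\times\dots\times O_n$ is the required code. ▲

**Proposition 4.** *If a $p$-group $P$ of autotopisms is transitive but not regular on $C$, then $\mu\le\sqrt q$.*

*Proof.* Let $Q\ne1$ be the stabilizer of $\overline0$ in $P$. Then $2\le q'<q$, and $\mu\le q'$ by (1). It remains to show that $\mu q'\le q$.

First fix $k-2$ coordinates to be $0$. Among the $q^2$ resulting words of length $r+2$, there are $q'^2$ with all symbols inner and $(r+2)q'(q-q')$ with exactly one inner symbol. Hence
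$$q'^2+(r+2)q'(q-q')\le q^2,$$
which gives $(r+1)q'\le q$.

Next puncture $C$ to length $k+2$. Let $\Omega\subseteq\Sigma^{k+2}$ consist of the words with at most one symbol that is not inner. Every word of $C'$ has stabilizer exactly $Q$. So $H=N_P(Q)$ consists of the elements that send some word of $C'$ into $C'$, and $|P:H|=(q/q')^k$.

If $x$ and $gx$ lie in $\Omega$, then both are inner in some $k$ common coordinates. The codeword that agrees with $x$ there belongs to $C'$, and so does its image under $g$. Thus $g\in H$. It follows that $\Omega$ has $|P:H|$ disjoint images, and
$$(q/q')^k\big(q'^{k+2}+(k+2)q'^{k+1}(q-q')\big)\le q^{k+2}.$$
This gives $(k+1)q'\le q$. ▲

### 3.2. Long nonadditive codes

**Lemma 1.** *Let $C$ be isotopically transitive and not additive, and let $\mu>\sqrt q$. Then $q$ is a prime power, and $C$ has a nonabelian regular group of autotopisms.*

*Proof.* By Proposition 3 and (1), every maximal prime power dividing $q$ is at least $\mu>\sqrt q$. So $q$ is a power of one prime $p$. A Sylow $p$-subgroup $P$ of $\mathrm{Ist}(C)$ is transitive on $C$, and it is regular by Proposition 4.

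Suppose that $P$ is abelian. For every $k$-set $I$, the natural map $P\to\prod_{j\in I}P/A_j$ is an isomorphism. It induces isomorphisms on the subgroups $\{x\mid x^p=1\}$ and on the subgroups of $p$th powers. These two subgroups of $P$ thus give $(n,k)$ MDS codes over alphabets of sizes $q'$ and $q/q'$, for some $q'>1$. Since $C$ is not additive, $q'<q$. Now (1) gives $\mu\le\min(q',q/q')\le\sqrt q$, a contradiction. ▲

## 4. The centre of a nonabelian regular group

In this section, $q=p^b$, and $P$ is a nonabelian group of autotopisms acting regularly on a nontrivial $(n,k)_q$ MDS code. Puncturing preserves these assumptions as long as $r\ge2$.

### 4.1. Two auxiliary codes

Let $Z$ be the centre of $P$. Put
$$N_j=N_P(A_j),\qquad N_I=\bigcap_{j\in I}N_j,\qquad w_j=|N_j:A_j|,\qquad v_j=|P:N_j|.$$
Then $v_jw_j=q$, and $w_j\ge p$ because $P$ is a $p$-group. For $|I|\le k$, the group $P$ is transitive on $\prod_{j\in I}P/N_j$. So, for a $k$-set $I$,
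$$|P/Z|=\Delta_I\prod_{j\in I}v_j,\qquad |Z|=\Delta_I^{-1}\prod_{j\in I}w_j,\qquad\text{where }\Delta_I=|N_I:Z|.\tag{2}$$

We treat $Z$ as a code over alphabets of sizes $w_j$, by the map $z\mapsto(zA_j)_j$. Two of its words agree in at most $k-1$ coordinates. We treat $P/Z$ as a code over alphabets of sizes $v_j$, by the map $xZ\mapsto(xN_j)_j$. Our aim is to show that both codes are close to MDS codes. They then cannot be long, because $\min(v_j,w_j)\le\sqrt q$.

Call the coordinate $j$ *normal* if $v_j=1$. The first claim below is essentially the known fact that nontrivial group MDS codes are abelian, cf. [6].

**Proposition 5.** *The number of normal coordinates is at most $k$ and is less than $2r$.*

*Proof.* Let $J$ consist of $k+1$ normal coordinates. The normal subgroups $B_{ij}=A_{J\setminus\{i,j\}}$, for pairs $\{i,j\}\subset J$, have order $q$ and meet pairwise trivially. So distinct ones commute elementwise. Each of them is abelian, since $B_{ij}\le A_{J\setminus\{i,j,l\}}=B_{il}B_{jl}$. They generate $P$, so $P$ is abelian, a contradiction.

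Now let $I$ and $I'$ be disjoint $r$-sets of normal coordinates. The group $P$ is generated by elements $x$ that lie in $A_t$ for all $t\notin I\cup\{j\}$, where $j$ depends on $x$. It is also generated by elements $y$ that lie in $A_t$ for all $t\notin I'\cup\{l\}$, where $l$ depends on $y$. For $t\ne j,l$, either both $x$ and $y$ lie in $A_t$, or one of them does and $A_t$ is normal. Hence the commutator of $x$ and $y$ lies in at least $n-2\ge k$ subgroups $A_t$ and is trivial. Again $P$ is abelian. ▲

### 4.2. Intersections of normalizers

**Lemma 2.**

1. *If $|J|=k+1$, then $|N_J:Z|\le q^b$. Hence $\Delta_I\le q^{b+1}$ for every $k$-set $I$.*
2. *If $|J|=k+1$ and $k+1>q/p$, then $N_J=Z$.*
3. *If $|J|=k+2$ and $k+1>\sqrt q$, then $N_J=Z$. Hence, for such $k$, $\Delta_I\le q^2$ for every $k$-set $I$.*

*Proof.* An element $g\in N_J$ induces permutations
$$\gamma_j:xA_j\mapsto gxg^{-1}A_j,\qquad j\in J.$$

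1) Fix $i\in J$. For $j\in J\setminus\{i\}$, the group $B_j=A_{J\setminus\{i,j\}}$ is normalized by $g$ and acts regularly on $P/A_i$ and on $P/A_j$. For $u\in P/A_i$, let $x_j(u)$ be the element of $B_j$ with $x_j(u)A_i=u$. Then
$$g\,x_j(u)\,g^{-1}=x_j(\gamma_iu).\tag{3}$$
If $g$ centralizes one $B_j$, then $\gamma_i=\mathrm{id}$. If $\gamma_i=\mathrm{id}$, then $g$ centralizes all the $B_j$, which generate $P$. So $N_J/Z$ embeds in the automorphism group of $B_j$. That group has order at most $q^b$, because $B_j$ has order $q$ and is generated by at most $b$ elements.

2) Suppose that $g\in N_J\setminus Z$. Then $\gamma_i$ has an orbit $O$ with $|O|\ge p$. Since $r\ge2$, there is a coordinate $t\notin J$. Choose a nontrivial linear character $\chi$ of $P$ that is trivial on $A_t$. For every $(k-1)$-set $I\subset J$ we have $A_IA_t=P$, so the sum of $\chi$ over $A_I$ is zero.

Define $k+1$ functions on $P/A_i$ by
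$$f_i=1,\qquad f_j(u)=\chi(x_j(u))\quad(j\in J\setminus\{i\}).$$
They are pairwise orthogonal. Indeed, $\sum_uf_j(u)=0$ for $j\ne i$. For distinct $j,l\ne i$, the element $y(u)=x_l(u)^{-1}x_j(u)$ lies in $A_{J\setminus\{j,l\}}$. The coset $y(u)A_l=x_l(u)^{-1}A_l$ determines $u$, so $y(u)$ runs over this whole subgroup. Therefore
$$\sum_u\overline{f_l(u)}f_j(u)=\sum_u\chi(y(u))=0 .$$

All the $f_j$ have values of modulus $1$, and by (3) they are constant on $O$. Bessel's inequality for the characteristic function of $O$ gives
$$(k+1)\frac{|O|^2}{q}\le|O|.$$
Hence $k+1\le q/p$, a contradiction.

3) The tuple $\gamma=(\gamma_j)_{j\in J}$ is an autotopism of the code punctured to $J$. It fixes $\overline0$, has $p$-power order, and normalizes $P$. By Proposition 4, the $p$-group $\langle P,\gamma\rangle$ is regular on this code. So $\gamma$ is trivial. This means that $gxg^{-1}$ and $x$ give the same codeword for all $x\in P$, that is, $g\in Z$. ▲

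Thus two distinct elements of $P/Z$ give words that agree in at most $k$ coordinates if $k+1>q/p$, and in at most $k+1$ coordinates if $k+1>\sqrt q$.

## 5. The length of a nonadditive transitive code

**Theorem 2.** *Let $C$ be a nontrivial isotopically transitive $(n,k)_q$ MDS code that is not additive. Put $L=\lceil\log_2q\rceil$.*

1. *If $k\ge4L^2$, then $r\le8L^3\sqrt q$.*
2. *If $r\ge4L^2$, then $k\le9L^3\sqrt q$.*
3. *If $q$ is sufficiently large, then $\min(k,r)<9\sqrt q$.*

*Proof.* All claims hold if $\mu\le\sqrt q$. So, by Lemma 1, we are in the setting of Section 4. Some coordinate is not normal, hence $2\le b\le L$. Put $e=2L^2$. By Lemma 2(1), $\Delta_I\le2^e$ for all $k$-sets $I$. We use the estimates $\binom ht\ge(h/t)^t$ and $s-1\ge s/2$ for $s\ge2$.

1) Choose a set $I_0$ of $k-2e$ coordinates that contains as many normal coordinates as possible. By Proposition 5, at least $r$ coordinates outside $I_0$ are not normal. Among them, there is a set $H$ of $h\ge r/b$ coordinates with the same values $v_j=v\ge2$ and $w_j=w$. It suffices to prove that $h\le4e\sqrt q$, so we may assume $h\ge2e$. Let $I$ consist of $I_0$ and $2e$ coordinates from $H$.

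The group $N_{I_0}/Z$ has order $\Delta_Iv^{2e}\le2^ev^{2e}$. The functions $xZ\mapsto xN_j$, $j\in H$, are uniform on this group, and every $2e$ of them are independent. Proposition 1(2) gives
$$\left(\frac{hv}{2e}\right)^e\le2^ev^{2e},\qquad\text{so}\qquad h\le4ev .$$

By (2), the group $Z_0=Z\cap A_{I_0}$ has order at least $w^{2e}/2^e\ge2w$. Its subgroups $Z_0\cap A_j$, $j\in H$, have index at most $w$, and a nonidentity element lies in fewer than $2e$ of them. Proposition 1(3) gives $h\le4ew$. Since $vw=q$, we obtain $h\le4e\sqrt q$.

2) We may assume $k+1>\sqrt q$. Puncture the code so that $r=2e$. By Proposition 5, more than $k-2e$ coordinates are not normal. So there is a set $H$ of $h\ge(k-2e)/b$ coordinates with the same values $v_j=v\ge2$ and $w_j=w$. Again we prove that $h\le4e\sqrt q$, assuming $h\ge2e$. Choose a $k$-set $I$ whose complement lies in $H$.

The code $Z$ has distance at least $2e+1$. By Lemma 2(3), the code $P/Z$ has distance at least $2e-1$. Proposition 1(1) and (2) give
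$$\binom he(w-1)^e\le2^ew^{2e},\qquad\binom h{e-1}(v-1)^{e-1}\le v^{2e}.$$
The first inequality implies $h\le4ew$. The second implies $h\le4ev$, because $v^2\le2^{e-1}$. Hence $h\le4e\sqrt q$, and
$$k\le2e+4eb\sqrt q\le9L^3\sqrt q .$$

3) Suppose that $\min(k,r)\ge9\sqrt q$, and puncture so that $r=\min(k,r)$. Order the coordinates so that $w_1\le\dots\le w_n$, and put $w=w_r$. We bound $w$ from both sides.

Let $R$ be a set of $r+2$ coordinates that includes the last $r$ coordinates and two that are not normal. Let $I_1$ be its complement, and let $G=N_{I_1}/Z$. For $j\in R$, the subgroup $(N_{I_1}\cap N_j)/Z$ has index $v_j$ in $G$. Moreover, $|G|\ge v_jv_l\ge2v_j$ for a suitable $l\in R\setminus\{j\}$. By Lemma 2(3), a nonidentity element of $G$ lies in at most three of these subgroups. Proposition 1(3) gives
$$\frac{rw}{q}\le\sum_{j\in R}\frac1{v_j}\le6 .$$

Let $s$ be the least integer with $w^{s-1}\ge2q^2$. Then $s\le2L+2\le k$ for large $q$. Take $I=\{r+1,\dots,n\}$ and a subset $I_0\subset I$ of size $k-s$. By (2) and Lemma 2(3), the group $Z_0=Z\cap A_{I_0}$ has order at least $w^s/q^2\ge2w$. Proposition 1(3), applied to the subgroups $Z_0\cap A_j$ with $j\le r$, gives $r\le2sw$.

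In particular, $w\ge\sqrt q/(4L+4)$. For large $q$, this implies $w^5\ge2q^2$ and so $s\le6$. Then $r\le12w\le72q/r$, which contradicts $r\ge9\sqrt q$. ▲

**Corollary 1.** *A nonadditive isotopically transitive MDS code with $\min(k,r)\ge4L^2$ has length at most $17L^3\sqrt q$. For fixed $\varepsilon>0$, a nontrivial nonadditive isotopically transitive MDS code with $\varepsilon\le k/n\le1-\varepsilon$ has length $O(\sqrt q)$. If $q$ is the square of an odd prime power, then such codes of length $\sqrt q$ exist for all dimensions $k$ with $3\le k<\sqrt q$.*

## 6. Transitive MDS codes have the parameters of additive codes

The estimates of Section 5 say nothing when $q$, $k$ or $r$ is small. We now prove a bound without exceptions.

### 6.1. Dimension two

Hachenberger [9], extending a theorem of Frohardt [7], proved the following. If $b\ge4$ and a group of order $p^{2b}$ is not elementary abelian, then it has at most $(p^{b-1}-1)/(p-1)$ subgroups of order $p^b$ that meet pairwise trivially. We need a weaker bound that is valid for all $b$.

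**Proposition 6.** *Let $q=p^b$. A group $P$ of order $q^2$ with $t\ge q/2+5$ subgroups $A_j$ of order $q$ that meet pairwise trivially is elementary abelian.*

*Proof.* Suppose that the Frattini subgroup $D$ of $P$ is nontrivial. The images $V_j$ of the $A_j$ in $V=P/D$ are proper subspaces, and any two of them span $V$. Their annihilators are nonzero and meet pairwise trivially, so $t(p-1)<|V|$. Hence $|V|\ge q$. If $|V|=q$, then $p=2$ and $q\ge16$, which contradicts Hachenberger's theorem. So $2\le|D|\le q/2$.

At most $|D|-1$ of the $A_j$ meet $D$ nontrivially. Let $t_0$ be the number of the others; then $t_0\ge2$. These subgroups are elementary abelian, and $|V:V_j|=q/|D|$ for them.

Choose $D_0\trianglelefteq P$ of index $p$ in $D$. The group $P/D_0$ is generated by two elementary abelian subgroups and is not elementary abelian, so it is nonabelian. Its commutator map is a nonzero alternating form on $V$, for which our $t_0$ subspaces are totally isotropic.

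The quotient of $V$ by the radical of this form has order $s^2>1$. The images of our subspaces in it are totally isotropic and pairwise span it. So they have order $s$ and meet pairwise trivially. Hence $t_0\le s+1\le q/|D|+1$, and
$$t\le|D|+q/|D|\le q/2+2,$$
a contradiction. ▲

### 6.2. Codes of length at least $q+2$ are additive

**Theorem 3.** *Every nontrivial isotopically transitive $(n,k)_q$ MDS code with $n\ge q+2$ is additive.*

*Proof.* Suppose that the code is not additive. Since $\mu\ge n/2+1>\sqrt q$, Lemma 1 puts us in the setting of Section 4. By (1), $r\ge3$.

If $r+2\ge q/2+5$, then all subgroups $A_I$ with $|I|=k-2$ are abelian by Proposition 6. Any two of the $k$ generating subgroups from Section 1.1 lie in one such $A_I$, so $P$ is abelian. Therefore $r<q/2+3$, and
$$k+1>q/2 .$$
Thus Lemma 2(2) applies.

Order the coordinates so that $w_1\ge\dots\ge w_n$. Put
$$J=\{2,\dots,k+3\},\qquad m=|J|=k+2,\qquad Y=\frac{\prod_{j\in J}v_j}{|P/Z|}.$$
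Then $\prod_{j\in J}w_j/|Z|=q^2/Y$. The code $Z$ has distance at least $3$ on $J$, and the code $P/Z$ has distance at least $3$ on $\{1\}\cup J$. Proposition 1(1) gives
$$1+\sum_{j\in J}(w_j-1)\le\frac{q^2}{Y},\tag{4}$$
$$\sum_{j\in J}(v_j-1)\le(Y-1)v_1.\tag{5}$$

We need one more inequality. If each $A_j$ is replaced by an arbitrary conjugate, any $k$ of the new subgroups still meet trivially, because $P$ is transitive on $\prod_{j\in I}P/A_j$ for every $k$-set $I$. So Lemma 2(2) also holds for the conjugates. Hence $P/Z$ is semiregular on the product of any $k+1$ sets $P/N_j$.

It follows that the $P$-invariant real functions on $\prod_{j\in J}P/N_j$ form a space of dimension $Y$. Those that do not depend on the $j$th coordinate form a subspace of dimension $Y/v_j$. If we average a function from this subspace over another coordinate $l$, we obtain an invariant function of $k$ coordinates, which is a constant. So the parts of these subspaces with mean zero are pairwise orthogonal, and
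$$\sum_{j\in J}\left(\frac Y{v_j}-1\right)\le Y-1.\tag{6}$$

The number $Y$ is a power of $p$, and $v_j\le Y$ for $j\in J$. By Proposition 5, $Y>1$. By (4), $q^2/Y>m>q/2$, so $Y\le q$.

*Case $Y<q$.* Here $Y\le q/2<m-1$. From (6) and the Cauchy–Schwarz inequality,
$$\sum_{j\in J}v_j\ge\frac{m^2Y}{Y+m-1}.$$
Substituting this into (5) and dividing by $Y-1$, we find
$$v_1\ge\frac{m(m-1)}{Y+m-1}>\frac m2>\frac Y2 .$$
The numbers $v_1\le v_j\le Y$ are powers of $p$, so they are all equal. Now (5) gives $m\le Y$, a contradiction.

*Case $Y=q$.* By (4),
$$m\le\sum_{j\in J}(w_j-1)\le q-1<2m .$$
The last inequality shows that $w_{k+3}=2$. Hence $p=2$ and $k\ge q/2$. Also $k\le q-3$, so $r\ge5$, and $w_{k+4}=w_{k+5}=2$.

On the $k+4\ge q/2+4$ coordinates $2,\dots,k+5$, the code $Z$ has distance at least $5$. The product of the alphabet sizes there is $4q|Z|$. Proposition 1(1) gives
$$1+\left(\frac q2+4\right)+\binom{q/2+4}{2}\le4q .$$
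This is equivalent to $(q-7)^2+39\le0$, a contradiction. ▲

### 6.3. The existence criterion

**Theorem 4.** *For $2\le k\le n-2$ and $q\ge2$, the following are equivalent.*

1. *There is an isotopically transitive $(n,k)_q$ MDS code.*
2. *There is a topolinear $(n,k)_q$ MDS code.*
3. *For every maximal prime power $p^a$ dividing $q$, there is an additive $(n,k)_{p^a}$ MDS code.*

*Proof.* The Cartesian product shows that 3) implies 2), and 2) implies 1) trivially.

Assume 1), and fix $p^a$. If $n\le p^a+1$, take a Reed–Solomon code, extended if necessary. Let $n\ge p^a+2$. By Proposition 3, there is a topolinear $(n,k)_{p^c}$ MDS code with $1\le c\le a$. By (1), $n\le2p^c-2$, so $c=a$. This code is additive by Theorem 3. ▲

**Corollary 2.** *Consider nontrivial isotopically transitive $(n,k)_q$ MDS codes.*

1. *The MDS conjecture holds for these codes if and only if it holds for additive codes.*
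2. *If $q$ is not a prime power, then $n\le q-2$.*
3. *If $p\mid q$ and $p^2\nmid q$, then $n\le p+1$. For squarefree $q$, such a code exists if and only if $n\le p+1$, where $p$ is the least prime divisor of $q$.*

*Proof.* 1) A counterexample has $n\ge q+2$, so it is additive by Theorem 3.

2) Some maximal prime power $p^a$ dividing $q$ is at most $q/2$. By Theorem 4 and (1), $n\le2p^a-2$.

3) An additive code over $p$ symbols is isotopic to a linear one. Ball [2] proved that a linear MDS code over $\mathrm{GF}(p)$ with $2\le k\le p$ has length at most $p+1$. The condition $k\le p$ holds by (1). It remains to apply Theorem 4. ▲

## 7. A connection with systems of partitions

Let $S$ be a set of size $q^r$. Call partitions $\Pi_1,\dots,\Pi_n$ of $S$ a *Cartesian system* if, for any $r$ of them, some bijection $S\to\Sigma^r$ turns them into the $r$ families of axis-parallel lines. Bailey, Cameron, Kinyon and Praeger [1] introduced these systems. For $r\ge3$ and $n\ge r+2$, they related them to abelian groups under an additional hypothesis. We show that no such hypothesis is needed to determine the parameters. The first step of the proof is a version of the multidimensional consistency argument known in discrete geometry [3].

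**Theorem 5.** *Let $r\ge3$ and $n\ge r+2$. A Cartesian system of $n$ partitions of a $q^r$-set exists if and only if, for every maximal prime power $p^a$ dividing $q$, there is an additive $(n,n-r)_{p^a}$ MDS code.*

*Proof.* If the additive codes exist, their product is an MDS subgroup $C\le T^n$ for an abelian group $T$ of order $q$. Take $S=T^n/C$, and let $\Pi_i$ consist of the cosets of the image of the $i$th factor.

Conversely, let a Cartesian system be given. Call a map $\sigma:\Sigma^n\to S$ a *chart* if, for every $i$, it maps each line of direction $i$ bijectively onto a part of $\Pi_i$. Choose $o\in S$, and map the $i$th axis bijectively onto the part of $\Pi_i$ through $o$, sending $\overline0$ to $o$. We claim that this extends uniquely to a chart.

Denote by $x^i$ the word $x$ with its $i$th symbol replaced by $0$. We define $\sigma(x)$ by induction on the weight of $x$. If $x_i\ne0$ and $x_j\ne0$, where $i\ne j$, then $\sigma(x)$ must be the common point of the part of $\Pi_i$ through $\sigma(x^i)$ and the part of $\Pi_j$ through $\sigma(x^j)$. This point exists and is unique: it completes a rectangle with the vertex $\sigma((x^i)^j)$.

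The point does not depend on $i$ and $j$. Indeed, since $r\ge3$, any three directions $i,j,l$ belong to one coordinate system on $S$. In that system, the seven points already defined are vertices of a box, and all three pairs of directions give its eighth vertex. Bijectivity on lines follows by induction too, because sliding along $\Pi_j$ maps a part of $\Pi_i$ bijectively onto a part of $\Pi_i$.

Fix all but $r$ arguments of $\sigma$. By the same uniqueness, the resulting map is a coordinate system on $S$ composed with an isotopism, so it is a bijection. Hence $C=\sigma^{-1}(o)$ is an $(n,n-r)_q$ MDS code.

Let $c\in C$. The $i$th axis and the line of direction $i$ through $c$ are mapped onto the same part of $\Pi_i$. So there is an isotopism $\tau$ with $\tau\overline0=c$ such that the chart $\sigma\tau$ agrees with $\sigma$ on the axes. Then $\sigma\tau=\sigma$, and $\tau\in\mathrm{Ist}(C)$. Thus $C$ is isotopically transitive, and Theorem 4 applies. ▲

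## 8. Conclusion: open problems

Theorem 4 reduces the existence problem for isotopically transitive MDS codes to the additive case. It does not settle the MDS conjecture for additive codes over $p^a$ symbols with $a\ge2$.

The square-root bound of Theorem 2 needs both the dimension and the distance to be large. Some restriction is necessary, since Hachenberger [8] constructed translation nets of order $p^3$ with $p^2+1$ parallel classes and a nonabelian group. We do not know the largest length of a nonadditive code of a fixed distance. In particular, is every isotopically transitive $(q+1,q-1)_q$ MDS code additive? It is also natural to ask whether the logarithmic factors in Theorem 2 can be removed.

Finally, our groups fix every coordinate. Does Theorem 4 remain true for codes that are transitive under a group that may also permute the coordinates? For $k=2$ and $n=q+1$, this is the question whether every finite point-transitive affine plane has prime power order.

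## References

[1] R. A. Bailey, P. J. Cameron, M. Kinyon, and C. E. Praeger. Diagonal groups and arcs over groups. *Des. Codes Cryptogr.*, 90:2069–2080, 2022.

[2] S. Ball. On sets of vectors of a finite vector space in which every subset of basis size is a basis. *J. Eur. Math. Soc.*, 14(3):733–748, 2012.

[3] A. I. Bobenko and Yu. B. Suris. *Discrete Differential Geometry: Integrable Structure*. Amer. Math. Soc., Providence, 2008.

[4] K. A. Bush. Orthogonal arrays of index unity. *Ann. Math. Statist.*, 23:426–434, 1952.

[5] B. Chen and J. Huang. On the MDS conjecture in even characteristic. E-print 2610.28208, arXiv.org, 2026.

[6] G. D. Forney, Jr. On the Hamming distance properties of group codes. *IEEE Trans. Inf. Theory*, 38(6):1797–1801, 1992.

[7] D. Frohardt. Groups with a large number of large disjoint subgroups. *J. Algebra*, 107:153–159, 1987.

[8] D. Hachenberger. On the existence of translation nets. *J. Algebra*, 152:207–229, 1992.

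[9] D. Hachenberger. On a combinatorial problem in group theory. *J. Comb. Theory, Ser. A*, 64(1):79–101, 1993.

[10] A. S. Hedayat, N. J. A. Sloane, and J. Stufken. *Orthogonal Arrays: Theory and Applications*. Springer, New York, 1999.

[11] D. Jungnickel. Existence results for translation nets. II. *J. Algebra*, 122:288–298, 1989.

[12] A. Keita and I. Shapiro. Transitive sets of mutually orthogonal Latin squares. E-print 2601.22205, arXiv.org, version of November 2026.

[13] D. S. Krotov and V. N. Potapov. Constructions of transitive latin hypercubes. *Eur. J. Comb.*, 54:51–64, 2016. E-print 1303.0004, arXiv.org.

[14] V. N. Potapov. Isotopically transitive pairs of MOLS. In *International Conference "Mal'tsev Meeting", Collection of Abstracts*, page 146, Novosibirsk, 2015.
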